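\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, bm, enumerate}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\one}{\bm{1}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Utwo}{\widetilde{\mathscr{U}}_2(H)}
\newcommand{\Spp}{\mathbb{S}\mathrm{p}^+(H')}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\caseA}{$(\mathcal{A})$}
\newcommand{\caseX}{$(\mathcal{X})$}

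\begin{document}

\title[Metaplectic coinvariants via period matrices]{Metaplectic coinvariants on moduli of\\ abelian varieties via period matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tarasca's theorem that the coinvariants of an admissible metaplectic representation of central charge $c$ form a twisted $\mathscr{D}$-module on the moduli space of principally polarized abelian varieties, acted on by $c/2$ times the Atiyah algebra of the Hodge line bundle. The same proof gives the companion theorem on the universal abelian variety. The sheaves are glued from a single space of coinvariants, and the Atiyah algebras are read off from the constant term of a gauge transformation.
\end{abstract}

\maketitle

\section*{Introduction}

The coinvariants of a conformal vertex algebra of central charge $c$ form a twisted $\mathscr{D}$-module on the moduli space of curves, and the twist is $c/2$ times the Atiyah algebra of the Hodge line bundle \cite{tuy, besh, bzf}. Tarasca \cite{T1} found a counterpart of this statement for principally polarized abelian varieties (PPAVs).

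The setting is the infinite-dimensional moduli space $\widehat{\mathcal{A}}_g$ of extended PPAVs of Arbarello--De Concini \cite{adc}, with its universal family $\widehat{\mathcal{X}}_g$. These spaces lie over the moduli stack $\mathcal{A}_g$ of PPAVs and over a torsor $\mathcal{X}_g$ under the universal abelian variety. The role of the Virasoro algebra is taken by the metaplectic algebra $\mathfrak{mp}(H')$ on $\widehat{\mathcal{A}}_g$, and by the Lie algebra $\Utwo$ of elements of degree at most two in the Weyl algebra on $\widehat{\mathcal{X}}_g$. A representation $V$ determines a sheaf $\widehat{\VV}(V)$, whose fiber at a point is the space of coinvariants of $V$ for the stabilizer of that point.

Our purpose is to give a short proof of the main results of \cite{T1}. Let $\Lambda$ be the Hodge line bundle on $\mathcal{A}_g$, and let $\Xi=\OO(2\theta)$, where $\theta\subset\mathcal{X}_g$ is the universal theta divisor. We write $\FF_\LL$ for the Atiyah algebra of a line bundle $\LL$, and $\one$ for the central element of either Lie algebra. The other definitions are recalled in \S\S\ref{sec:alg}--\ref{sec:geo}.

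\begin{thm}[{\cite[Thms.~1 and 2]{T1}}]
\label{thm:A}
Let $V$ be an admissible representation of $\mathfrak{mp}(H')$. Then $\widehat{\VV}(V)$ descends to a twisted $\mathscr{D}$-module $\VV(V)$ on $\mathcal{A}_g$. Its structure is given by an action of $\FF_\Lambda$ in which the function $1$ acts as $\frac12\one$. If $V$ has central charge $c$, this is an action of $\frac{c}{2}\,\FF_\Lambda$.
\end{thm}

\begin{thm}[{\cite[Thms.~3 and 4]{T1}}]
\label{thm:X}
Let $V$ be an admissible representation of $\Utwo$. Then $\widehat{\VV}(V)$ descends to a twisted $\mathscr{D}$-module $\VV(V)$ on $\mathcal{X}_g$. Its structure is given by an action of $\FF_\Xi$ in which the function $1$ acts as $\frac12\one$. If $V$ has central charge $c$, this is an action of $\frac{c}{2}\,\FF_\Xi$.
\end{thm}

The idea is to restrict to a finite-dimensional slice. Over the space of period matrices $\Omega$ and vectors $z\in\CC^g$, there is a family of extended PPAVs along which the stabilizer is constant. On this family the coinvariants form the trivial bundle with a fixed fiber $W$, and the Lie algebra acts through the connection
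\[
\nabla=d+\frac{1}{4\pi i}\sum_{j,k=1}^g d\Omega_{jk}\,q_jq_k-\sum_{j=1}^g dz_j\,q_j ,
\]
where the $q_j$ are creation operators. These commute, so $\nabla$ is flat. A change of periods alters $\nabla$ by a multiple of $\one$. Computing this multiple, we find the logarithmic derivative of the automorphy factor of $\Lambda^{1/2}$ on $\mathcal{A}_g$, and that of Riemann's theta function on $\mathcal{X}_g$.

The proof in \cite{T1} computes the second continuous cohomology of two infinite-dimensional Lie algebras. It identifies the Atiyah algebras through the Sato Grassmannian and the embedding of $\widehat{\mathcal{X}}_g$ in the projectivized Boson space, and then descends in two stages through a quotient stack by a group ind-scheme. The sequel \cite{T2}, on Heisenberg vertex algebras, builds on those results. We need none of these steps, nor the uniformization theorems of \cite{adc}. Apart from definitions, we quote only the classical facts on theta functions stated in \S\ref{sec:theta}. We also recover the actions of the two Lie algebras on $\Lambda$ and $\Xi$ from \cite[Thm.~6]{T1}. The comparison of cohomology groups in \cite[Thm.~5]{T1} is neither used nor reproved.

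Several ingredients have precedents. Lemma \ref{lemma:normal} is a version for families of the transitivity statements in \cite[Thms.~3.1 and 3.2]{T1}, and its proof follows the same steps. For the Fock module on curves, Boer--Looijenga \cite{bolo} reduce coinvariants to a finite-dimensional symplectic space and relate their connection to the Gauss--Manin connection. The half-trace formula used in Proposition \ref{prop:change} can be found in \cite[\S1]{bolo}. Picard algebroids acting on Heisenberg coinvariants are also studied by Felder--Kazhdan--Polishchuk \cite{fkp}. The connection $\nabla$ is a form of the heat operator, for which see Welters \cite{wel}. Finally, our gluing is a twisted form of the construction of automorphic sheaves with connection in \cite{liu} and \cite[App.~A]{gpr}.

\smallskip

We fix the algebraic notation in \S\ref{sec:alg}. In \S\ref{sec:geo} we recall extended PPAVs and their coinvariants, and we put families in normal form. The connection is studied in \S\ref{sec:conn}, and Theorems \ref{thm:A} and \ref{thm:X} are proved together in \S\ref{sec:proof}. Some complements are collected in \S\ref{sec:final}. Since $\widehat{\mathcal{A}}_g$ is an analytic manifold, we work in the complex-analytic category, and $S$ always denotes a complex manifold.

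\section{Metaplectic algebras and symplectic automorphisms}
\label{sec:alg}

This section describes in coordinates the Lie algebras and groups of \cite{adc, T1}. All of them are functors of a commutative $\CC$-algebra $R$, which we usually omit from the notation.

\subsection{The Weyl algebra}
Let $H'=R(\!(t)\!)/R$, with the symplectic form $\langle f,\ell\rangle=-\mathrm{Res}_{t=0}\,f\,d\ell$. For $j\geq1$, put $p_j=t^j$ and $q_j=t^{-j}/j$. Then
\[
H'=H_-\oplus H'_+,\qquad H_-=\bigoplus_{j\geq1}R\,q_j,\qquad H'_+=\prod_{j\geq1}R\,p_j,\qquad \langle p_j,q_k\rangle=\delta_{jk}.
\]
The \emph{Weyl algebra} has unit $\one$ and is generated by $H'$ with the relations $[f,\ell]=\langle f,\ell\rangle\one$. It is completed with respect to the left ideals generated by the $t^nH'_+$ for $n\geq0$.

Its elements of degree at most two form the Lie algebra $\Utwo$. Each of them is uniquely a \emph{normally ordered series}: a polynomial of degree at most two in the $q_j$, plus a sum $\sum_{j\geq1}\ell_jp_j$, where $\ell_j$ is a finite linear combination of $\one$, the $q_k$, and $p_1,\dots,p_j$. The \emph{metaplectic algebra} $\mathfrak{mp}(H')$ consists of the series without linear terms.

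For $X\in\Utwo$, let $X_1\in H'$ be its linear part, and let $X_2\in\mathfrak{sp}(H')$ be the operator of commutator with its quadratic part. We regard $X$ as the affine vector field $\ell\mapsto X_2\ell+X_1$ on $H'$.

\subsection{The groups}
The group $\Spp$ consists of the continuous symplectic automorphisms $\rho$ of $H'$ with $\rho H'_+=H'_+$ which are \emph{bounded}: for some $k$, one has $t^{n+k}H'_+\subseteq\rho(t^nH'_+)\subseteq t^{n-k}H'_+$ for all $n\in\ZZ$. Boundedness holds whenever $\rho$ is the identity on $t^nH'_+$ for $n\gg0$. Indeed, taking orthogonals, $\rho$ then preserves $t^{n}H'_+$ for $n\ll0$.

Let $\OO_1^\times=\exp(H'_+)$. We write elements of $\Spp\ltimes\OO_1^\times$ as pairs $\gamma=(\rho,u)$ with $u\in H'_+$. Such a pair acts affinely on $H'$, and by a continuous automorphism on the Weyl algebra:
\begin{equation}
\label{eq:Ad}
\gamma\ell=\rho\ell+u,\qquad \Ad_\gamma(\ell)=\rho\ell+\langle u,\rho\ell\rangle\one\qquad\mbox{for $\ell\in H'$.}
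\end{equation}
We treat two cases at once, with the following notation:
\[
\begin{array}{c|cccc}
\mbox{case}&\fg&G&\mathcal{M}&\LL\\ \hline
(\mathcal{A})&\mathfrak{mp}(H')&\Spp&\mathcal{A}_g&\Lambda\rule{0pt}{13pt}\\[2pt]
(\mathcal{X})&\Utwo&\Spp\ltimes\OO_1^\times&\mathcal{X}_g&\Xi
\end{array}
\]
Formulas are written for case \caseX. In case \caseA, the quantities called $u$, $h$, and $z$ are zero.

The Lie algebra of $G$ is embedded in $\fg$ by normal ordering, that is, by the unique lift to the closed left ideal generated by $H'_+$. This ideal is stable under $\Ad$, and $(\fg,G)$ is a Harish--Chandra pair.

A \emph{$(\fg,G)$-module} is a representation $V$ of $\fg(\CC)$ in which each vector is killed by an open subspace, together with $R$-linear actions of $G(R)$ on $V\otimes R$, functorial in $R$. One requires that $\gamma X\gamma^{-1}=\Ad_\gamma X$, and that the differential of the action of $G$ be the action of $\mathrm{Lie}(G)\subset\fg$. The module has \emph{central charge} $c$ if $\one$, which is also the central element of the Virasoro subalgebra, acts as $c$.

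\subsection{Gauge transformations}
A section $P=\xi+X$ of the Lie algebroid $\TT_S\ltimes\fg(\OO_S)$ acts on $V\otimes\OO_S$, with the vector field $\xi$ differentiating the second factor. We also put
\[
P[\ell]:=\xi(\ell)+X_2\ell+X_1\qquad\mbox{for $\ell\in H'(\OO_S)$.}
\]
The group $G(\OO_S)$ acts on this Lie algebroid by the usual gauge transformations
\[
\gamma*(\xi+X):=\xi-\xi(\gamma)\gamma^{-1}+\Ad_\gamma X,
\]
and one has
\begin{equation}
\label{eq:gauge}
(\gamma*P)[\gamma\ell]=\rho\left(P[\ell]\right),\qquad (\gamma*P)(\gamma v)=\gamma(Pv)\quad\mbox{for $v\in V\otimes\OO_S$.}
\end{equation}
The first identity follows from \eqref{eq:Ad} and the Leibniz rule. The second can be checked at each point $s\in S$. For $P=X$ it is an axiom. For $P=\xi$ it follows from the axiom on the differential, by functoriality for the map $\OO_{S,s}\to\CC[\epsilon]/(\epsilon^2)$ given by $r\mapsto r(s)+\epsilon\,\xi(r)(s)$.

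\section{Extended abelian varieties and their periods}
\label{sec:geo}

As in \cite{T1}, sheaves on the moduli spaces are described by their values on families. After recalling the definitions, we show that a family is determined by its periods, locally and up to the action of $G$.

\subsection{Families of extended PPAVs}
\label{sec:families}
A family $x$ of extended PPAVs over $S$ has two ingredients. The first is a submodule $F\subset H'(\OO_S)$ which is locally contained in a Lagrangian submodule $Z$, with $H'(\OO_S)=Z\oplus H'_+(\OO_S)$ and $Z/F$ locally free of rank $g$. Then $F^\perp/F$ is a symplectic bundle of rank $2g$ with the Lagrangian subbundle $F^\perp_+:=F^\perp\cap H'_+$. In \cite{T1}, the Lagrangian $Z$ is included in the notation. We omit it, as neither the abelian variety nor the coinvariants depend on it.

The second ingredient is a locally constant sheaf $L\subset F^\perp/F$ of lattices of rank $2g$ on which $\frac{1}{2\pi i}\langle\,,\rangle$ is unimodular, subject to Riemann's positivity condition. Call a basis $(\alpha,\beta)$ of $L$ \emph{symplectic} if
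\[
\langle\alpha_j,\alpha_k\rangle=\langle\beta_j,\beta_k\rangle=0,\qquad\langle\beta_j,\alpha_k\rangle=2\pi i\,\delta_{jk}.
\]
Viewing $\alpha$ and $\beta$ as columns of length $g$, the condition is
\begin{equation}
\label{eq:Riemann}
\beta\equiv\Omega\alpha \mod F^\perp_+,\qquad\mbox{with $\Omega^\tp=\Omega$ and $\mathrm{Im}\,\Omega>0$.}
\end{equation}
The sign convention is discussed in \S\ref{sec:sign}. Let $K\subset F^\perp$ be the preimage of $L$. The underlying family of PPAVs is
\[
Y:=H'/(K+H'_+)\cong\CC^g/(\ZZ^g+\Omega\ZZ^g),\qquad\mbox{with}\quad H_1(Y,\ZZ)=L.
\]
This describes maps from $S$ to $\widehat{\mathcal{A}}_g$, which is case \caseA.

In case \caseX, the family $x$ has a further ingredient. It is given locally by a pair $(\overline h,\Theta)$, where $\overline h$ is a section of $H'(\OO_S)/K$, and $\Theta\subset Y$ is a symmetric theta divisor, or equivalently a theta-characteristic. Two pairs are identified when they differ by a simultaneous translation by an element of $\frac12K/K=Y[2]$. We write $h$ for a lift of $\overline h$. Replacing $\overline h$ with its image in $Y$ gives a map to $\mathcal{X}_g$, and $\theta\subset\mathcal{X}_g$ is the divisor where this image lies on $\Theta$.

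In both cases, we let $\overline x\colon S\to\mathcal{M}$ be the underlying family. An element $\gamma\in G(\OO_S)$ transports $x$ to a family $\gamma x$, and identifies their underlying families.

\subsection{Coinvariants}
\label{sec:coinv}
Let $\fri_x\subset\fg(\OO_S)$ be the sheaf of convergent sums of products
\[
\left(f-\langle f,h\rangle\one\right)\ell
\]
with $f\in F$. Here $\ell\in H'(\OO_S)$ in case \caseA, and $\ell\in H'(\OO_S)\oplus\OO_S\one$ in case \caseX. This is the lift of the stabilizer with which the \emph{sheaf of coinvariants} is defined in \cite[Prop.~5.4 and \S8]{T1}:
\[
\widehat{\VV}(V)_x:=(V\otimes\OO_S)\,/\,\fri_x(V\otimes\OO_S).
\]
Its twisted $\mathscr{D}$-module structure comes from the operators in
\[
\PP_x:=\left\{P\in\TT_S\ltimes\fg(\OO_S)\;\middle|\;P[\ell]\in F\mbox{ for all local sections $\ell$ of $h+K$}\right\}.
\]
Indeed, $\fg$ acts on $\widehat{\mathcal{A}}_g$ or $\widehat{\mathcal{X}}_g$ through its action on $H'$, and the condition on $P=\xi+X$ says that $x$ sends $\xi$ to the vector field attached to $X$. So $\PP_x$ is the pull-back to $S$ of the Lie algebroid acting in \cite[\S8]{T1}.

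Neither $\fri_x$ nor $\PP_x$ changes when $h$ is translated by $\frac12K$. By \eqref{eq:Ad} and \eqref{eq:gauge}, one has
\[
\Ad_\gamma\,\fri_x=\fri_{\gamma x}\qquad\mbox{and}\qquad\gamma*\PP_x=\PP_{\gamma x}.
\]
In particular, $\gamma$ induces an isomorphism $\widehat{\VV}(V)_x\to\widehat{\VV}(V)_{\gamma x}$.

A $(\fg,G)$-module $V$ is \emph{admissible} if, for each point $x$, the elements of $G(\CC)$ which fix $x$ and induce the identity on $F^\perp/F$ act trivially on $\widehat{\VV}(V)_x$ \cite[Def.~7.1]{T1}.

\subsection{Standard families}
\label{sec:standard}
A \emph{marking} $m$ of a family $\overline x\colon S\to\mathcal{M}$ is a symplectic basis $(\alpha,\beta)$ of $H_1(Y,\ZZ)$. In case \caseX, it also includes a choice of $\Theta$, and a lift $z^\tp\alpha\in\mathrm{Lie}(Y)$ of the section of $Y$ paired with $\Theta$. Markings exist locally on $S$, and a marking determines the \emph{periods} $(\Omega,z)$.

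Write $p$ and $q$ for the columns with entries $p_1,\dots,p_g$ and $q_1,\dots,q_g$. Let $E$ be the span of these $2g$ vectors, let $E_+=E\cap H'_+$, and put
\[
F_0:=\bigoplus_{j>g}R\,q_j,\qquad\mbox{so that}\quad F_0^\perp=E\oplus F_0 .
\]
The \emph{standard family} $x_m$ is defined by
\begin{equation}
\label{eq:standard}
F=F_0,\qquad\alpha=q,\qquad\beta=\Omega q+2\pi i\,p,\qquad h=z^\tp q,
\end{equation}
and the chosen $\Theta$. Its underlying family is identified with $\overline x$ by the marking. For families $x$ and $x'$ over $\overline x$, we write $\gamma\colon x\to x'$ if $\gamma x=x'$ and $\gamma$ induces the identity of $Y$.

We need two subgroups of $G$. Let $G_0$ consist of the $\sigma\in\Spp$ which preserve $F_0$ and induce the identity on $F_0^\perp/F_0$. Let $G_E$ consist of the pairs $(\rho,u)$ such that $u\in E_+$, $\rho E=E$, and $\rho$ fixes $p_j$ and $q_j$ for $j>g$. The group $G_E$ is finite-dimensional, and $G_E\cap G_0$ is trivial.

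\begin{lemma}
\label{lemma:normal}
Let $x$ be a family, and $m$ a marking of $\overline x$.
\begin{enumerate}[(i)]
\item Locally on $S$, there exists $\gamma\colon x_m\to x$ in $G(\OO_S)$. It is unique up to right multiplication by $G_0(\OO_S)$.
\item If $F=F_0$ and $h\in F_0^\perp$, exactly one such $\gamma$ lies in $G_E(\OO_S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each linear automorphism below is the identity on some $t^nH'_+$, hence is bounded.

The Lagrangian $Z$ is the graph of a map $\varphi\colon H_-\to H'_+$. The automorphism which fixes $H'_+$ pointwise and sends $q_j$ to $q_j+\varphi(q_j)$ is symplectic and carries $H_-$ to $Z$. So we may assume $Z=H_-$.

Locally, $F$ is then the kernel of a surjection $H_-\to\OO_S^g$, given by pairing with some $e_1,\dots,e_g\in H'_+$. After shrinking $S$ and permuting finitely many pairs $(p_j,q_j)$, the coefficients of $p_1,\dots,p_g$ in $e_1,\dots,e_g$ form an invertible matrix. There is thus an automorphism of $H'_+$ which sends $p_j$ to $e_j$ for $j\leq g$ and is the identity on $t^gH'_+$. Extended by its inverse transpose on $H_-$, it carries $F_0$ to $F$. So we may assume $F=F_0$, and $F^\perp/F=E$.

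By \eqref{eq:Riemann}, the assignment
\[
\rho q=\alpha,\qquad\rho p=\tfrac{1}{2\pi i}(\beta-\Omega\alpha)
\]
defines a symplectic automorphism of $E$ preserving $E_+$. Choose the lift $h$ with image $z^\tp\alpha$ in $\mathrm{Lie}(Y)=H'/(F_0\oplus H'_+)$, and let $u$ be the component of $h-z^\tp\alpha$ in $H'_+$. Then $(\rho,u)\colon x_m\to x$. Under the hypotheses of (ii), only this last step is needed, and $u\in E_+$.

For uniqueness, let $(\sigma,u)\colon x_m\to x_m$. Then $\sigma$ preserves $F_0$ and fixes $L$ pointwise, so $\sigma\in G_0$. As $\Theta$ is fixed, so is $\overline h$, and therefore $u\in K\cap H'_+=0$.
\end{proof}

Two markings $m$ and $m'$ of $\overline x$ thus determine a unique
\[
\gamma_{m'm}\colon x_m\to x_{m'}\qquad\mbox{in $G_E(\OO_S)$.}
\]
By uniqueness, these elements commute with base change and satisfy
\begin{equation}
\label{eq:cocycle}
\gamma_{m''m'}\,\gamma_{m'm}=\gamma_{m''m}.
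\end{equation}

\section{The connection on standard families}
\label{sec:conn}

We now determine $\PP_x$ for a standard family, and find how the answer depends on the marking.

\subsection{The connection}
All standard families have the same $\fri_x$, which we denote $\fri_0$. It consists of the normally ordered series in $\fg$ in which every monomial contains some $q_j$ with $j>g$. For a marking $m$ with periods $(\Omega,z)$, define
\[
\nabla^m_\xi:=\xi+\omega_m(\xi),\qquad\mbox{where}\quad\omega_m:=\frac{1}{4\pi i}\,q^\tp d\Omega\,q-dz^\tp q .
\]
The form $\omega_m$ is closed and its values commute with each other. Hence $\nabla^m$ is flat.

\begin{lemma}
\label{lemma:P}
\begin{enumerate}[(i)]
\item One has $\PP_{x_m}=\nabla^m(\TT_S)\oplus\OO_S\one\oplus\fri_0$, and $\fri_0$ is an ideal in $\PP_{x_m}$.
\item The group $G_0(\OO_S)$ acts trivially on $\PP_{x_m}/\fri_0$.
\end{enumerate}
\end{lemma}

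\begin{proof}
The quadratic part of $\omega_m$ commutes with $H_-$, and its commutator with $2\pi i\,p$ is $-d\Omega\,q$. Together with $d$, it therefore kills $\alpha$ and $\beta$ in \eqref{eq:standard} and preserves $F_0$. The linear part of $\omega_m$ cancels $dh$. Hence $\nabla^m_\xi\in\PP_{x_m}$.

A section $X$ of $\fg(\OO_S)$ lies in $\PP_{x_m}$ if and only if $X_2(F_0^\perp)\subseteq F_0$ and $X_1\in F_0$. The first condition says that $\langle X_2\ell,\ell'\rangle=0$ for $\ell$ and $\ell'$ among $p_1,\dots,p_g,q_1,q_2,\dots$. Up to nonzero factors, these pairings are the coefficients in $X$ of the quadratic monomials containing no $q_j$ with $j>g$. So the two conditions say that $X\in\OO_S\one\oplus\fri_0$, which gives the decomposition. For $P\in\PP_{x_m}$ and $f\in F_0$, one has $[P,f]\in F_0$. Hence $[P,f\ell]=[P,f]\ell+f[P,\ell]$ lies in $\fri_0$, and (i) follows.

Let $\sigma\in G_0(\OO_S)$. The element $\xi(\sigma)\sigma^{-1}$ maps $F_0^\perp$ to $F_0$ and is normally ordered without constant term, so it lies in $\fri_0$. Moreover $\sigma q_j-q_j\in F_0$, so $\Ad_\sigma\,\omega_m-\omega_m$ takes values in $\fri_0$. Thus $\sigma*\nabla^m_\xi\equiv\nabla^m_\xi$ modulo $\fri_0$. As $\sigma$ fixes $\one$, this proves (ii).
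\end{proof}

\subsection{The Hodge and theta line bundles}
\label{sec:theta}
For $a,b\in\frac12\ZZ^g$ and $w\in\CC^g$, let
\[
\vartheta[a,b](w,\Omega):=\sum_{n\in\ZZ^g+a}\exp\left(\pi i\,n^\tp\Omega n+2\pi i\,n^\tp(w+b)\right).
\]
We use three classical facts, see \cite[\S\S8.5--8.6]{bila} and \cite[Ch.~II]{mum}. First, up to sign $\vartheta[a,b]$ depends only on the characteristic $(a,b)$ modulo $\ZZ^{2g}$, and the zero divisors of these functions are the $2^{2g}$ symmetric theta divisors. Second, directly from the series,
\begin{equation}
\label{eq:shift}
\vartheta[a+a',b+b'](w,\Omega)=e^{\pi i\,a^\tp\Omega a+2\pi i\,a^\tp(w+b+b')}\,\vartheta[a',b'](w+\Omega a+b,\Omega).
\end{equation}
Third, let $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\mathrm{Sp}(2g,\ZZ)$, and put
\[
J:=C\Omega+D,\qquad N:=J^{-1}C,\qquad\Omega':=(A\Omega+B)J^{-1}.
\]
For each $(a,b)$, there are a characteristic $(a',b')$ and a nonzero constant $\mu$, independent of $w$ and $\Omega$, such that
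\begin{equation}
\label{eq:modular}
\vartheta[a',b']\left((J^\tp)^{-1}w,\Omega'\right)=\mu\,(\det J)^{1/2}\,e^{\pi i\,w^\tp Nw}\,\vartheta[a,b](w,\Omega).
\end{equation}

A marking $m$ determines a trivialization $s_m$ of $\overline x^*\LL$. In case \caseA, let $s_m:=dw_1\wedge\dots\wedge dw_g$, where $w$ is the coordinate on $\mathrm{Lie}(Y)$ in the basis $\alpha$. In case \caseX, let $\vartheta_m:=\vartheta[a,b](z,\Omega)$, where $(a,b)$ is the characteristic of $\Theta$. This is an equation for $\theta$ on the space of all periods $(\Omega,z)$. Hence $\vartheta_m^{-2}$ trivializes $\Xi$ there, and we let $s_m$ be the pull-back of this trivialization.

\subsection{Change of marking}
The following computation determines both Atiyah algebras.

\begin{proposition}
\label{prop:change}
For two markings $m$ and $m'$ of $\overline x$, one has
\[
\gamma_{m'm}*\nabla^m=\nabla^{m'}+\tfrac12\,d\log(s_{m'}/s_m)\,\one .
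\]
\end{proposition}

\begin{proof}
Locally, every term is pulled back from the space of periods, so we may take this space as $S$. Write $\gamma=\gamma_{m'm}=(\rho,u)$. Both $\gamma*\nabla^m_\xi$ and $\nabla^{m'}_\xi$ are lifts of $\xi$ to $\PP_{x_{m'}}$, and they involve only the $p_j$ and $q_j$ with $j\leq g$. By Lemma \ref{lemma:P}(i), there is thus a one-form $\kappa$ with
\begin{equation}
\label{eq:defkappa}
\kappa\,\one=\gamma*\nabla^m-\nabla^{m'}=-d\gamma\,\gamma^{-1}+\Ad_\gamma\,\omega_m-\omega_{m'}.
\end{equation}

To find $\kappa$, we write all quadratic terms as symmetrized products and compare the coefficients of $\one$. The form $\omega_{m'}$ contributes nothing. The element
\[
q_jp_k=\tfrac12(q_jp_k+p_kq_j)-\tfrac12\delta_{jk}\one
\]
acts on $E_+$ with trace $-\delta_{jk}$, while $p_jp_k$ is symmetrized and acts on $E_+$ as zero. So each $X\in\mathrm{Lie}(G_E)$ contributes half the trace of $X_2$ on $E_+$. Finally, $\Ad_\gamma\, q_j=\rho q_j+y_j\one$ with $y_j:=\langle\rho^{-1}u,q_j\rangle$, and the $\rho q_j$ commute with each other. Therefore
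\begin{equation}
\label{eq:kappa}
\kappa=-\frac12\,d\log\det(\rho|_{E_+})+\frac{1}{4\pi i}\,y^\tp d\Omega\,y-y^\tp dz .
\end{equation}
By \eqref{eq:cocycle} and \eqref{eq:defkappa}, the form $\kappa$ is additive under successive changes of marking, and so is $d\log(s_{m'}/s_m)$. It is then enough to treat two kinds of change.

\smallskip
\emph{Change of basis.} Let $\beta'=A\beta+B\alpha$ and $\alpha'=C\beta+D\alpha$, with $\Theta$ and the lift to $\mathrm{Lie}(Y)$ unchanged. The new periods are $\Omega'$ and $z'=(J^\tp)^{-1}z$. In the family $x_m$ one has $\alpha'=Jq+2\pi i\,Cp$, and $\gamma$ satisfies
\[
\rho\alpha'=q,\qquad\rho(z^\tp q)+u=(z')^\tp q .
\]
By the first identity, $\rho$ has determinant $(\det J)^{-1}$ on $E/E_+$, hence determinant $\det J$ on the dual space $E_+$. In case \caseA\ we are done, since $y=0$ and $s_{m'}=(\det J)^{-1}s_m$.

In case \caseX, the second identity gives
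\[
\rho^{-1}u=(z')^\tp\alpha'-z^\tp q=2\pi i\,z^\tp Np .
\]
The matrix $N$ is symmetric because $CJ^\tp$ is, so $y=2\pi i\,Nz$. Since $dN=-N\,d\Omega\,N$, formula \eqref{eq:kappa} becomes
\begin{align*}
\kappa&=-\tfrac12\,d\log\det J+\pi i\,z^\tp N\,d\Omega\,Nz-2\pi i\,z^\tp N\,dz\\
&=-\tfrac12\,d\log\det J-d\left(\pi i\,z^\tp Nz\right).
\end{align*}
By \eqref{eq:modular}, this equals $d\log(\vartheta_m/\vartheta_{m'})=\frac12\,d\log(s_{m'}/s_m)$.

\smallskip
\emph{Translation}, in case \caseX. Keep the basis, and translate both $z$ and $\Theta$ by $\Omega a+b$, with $a,b\in\frac12\ZZ^g$. In the family $x_m$, the lift $h$ is replaced by
\[
h+a^\tp\beta+b^\tp\alpha=(z')^\tp q+2\pi i\,a^\tp p,\qquad\mbox{where } z'=z+\Omega a+b.
\]
Hence $\rho=1$, $u=-2\pi i\,a^\tp p$, and $y=-2\pi i\,a$. Formula \eqref{eq:kappa} becomes
\[
\kappa=\pi i\,a^\tp d\Omega\,a+2\pi i\,a^\tp dz,
\]
which equals $d\log(\vartheta_m/\vartheta_{m'})$ by \eqref{eq:shift}.
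\end{proof}

\section{Coinvariants on moduli of abelian varieties}
\label{sec:proof}

It remains to glue. Let $V$ be an admissible $(\fg,G)$-module, and put
\[
W:=V\,/\,\fri_0(\CC)V .
\]
On a given vector of $V$, a normally ordered series acts through finitely many of its monomials. Hence, for every standard family,
\[
\widehat{\VV}(V)_{x_m}=W\otimes\OO_S .
\]
By Lemma \ref{lemma:P}(i), the Lie algebroid $\PP_{x_m}/\fri_0$ acts on this sheaf. The group $G_0(\OO_S)$ acts on it trivially, since by admissibility it does so at each point of $S$.

\subsection{The sheaf $\VV(V)$}
\label{sec:glue}
Given $\overline x\colon S\to\mathcal{M}$, take one copy of $W\otimes\OO_S$ for each local marking $m$, and glue these copies by the maps $\gamma_{m'm}$. This is possible by \eqref{eq:cocycle}. The construction commutes with base change and with isomorphisms of families, so it defines a sheaf $\VV(V)$ on the stack $\mathcal{M}$.

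For a vector field $\xi$, let $\xi_m\in\FF_{\overline x^*\LL}$ be the lift of $\xi$ which kills $s_m$. Since $\nabla^m$ is flat, Lemma \ref{lemma:P}(i) gives an isomorphism of Lie algebroids
\[
\Psi_m\colon\PP_{x_m}/\fri_0\longrightarrow\FF_{\overline x^*\LL},\qquad\nabla^m_\xi+r\one\longmapsto\xi_m+2r\qquad\mbox{for $r\in\OO_S$.}
\]
As $\xi_m=\xi_{m'}+\xi\left(\log(s_{m'}/s_m)\right)$, Proposition \ref{prop:change} says precisely that
\begin{equation}
\label{eq:Psi}
\Psi_{m'}(\gamma_{m'm}*P)=\Psi_m(P).
\end{equation}
Let $\FF_{\overline x^*\LL}$ act through $\Psi_m^{-1}$ on the copy of $W\otimes\OO_S$ indexed by $m$. By \eqref{eq:gauge} and \eqref{eq:Psi}, these actions agree under the gluing. Thus $\FF_\LL$ acts on $\VV(V)$, with the function $1$ acting as $\frac12\one$.

\subsection{Descent}
The next statement says that $\VV(V)$ pulls back to $\widehat{\VV}(V)$, compatibly with the actions of both $\fg$ and $G$.

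\begin{theorem}
\label{thm:descent}
For every family $x$, there are canonical isomorphisms
\[
\Phi_x\colon\widehat{\VV}(V)_x\longrightarrow\overline x^*\VV(V)\qquad\mbox{and}\qquad\Psi_x\colon\PP_x/\fri_x\longrightarrow\FF_{\overline x^*\LL}
\]
of $\OO_S$-modules and of Lie algebroids, respectively, such that:
\begin{enumerate}[(i)]
\item $\Phi_x(Pv)=\Psi_x(P)\,\Phi_x(v)$ for $P\in\PP_x$ and $v\in\widehat{\VV}(V)_x$;
\item $\Psi_x$ is independent of $V$, and $\Psi_x(\one)=2$;
\item $\Phi_x$ commutes with base change;
\item $\Phi_{\gamma x}(\gamma v)=\Phi_x(v)$ and $\Psi_{\gamma x}(\gamma*P)=\Psi_x(P)$ for $\gamma\in G(\OO_S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Locally, choose a marking $m$ and an element $\eta\colon x_m\to x$ as in Lemma \ref{lemma:normal}. Using the copy of $W\otimes\OO_S$ indexed by $m$, define
\[
\Phi_x(v):=\eta^{-1}v,\qquad\Psi_x(P):=\Psi_m(\eta^{-1}*P).
\]
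These are isomorphisms by \S\ref{sec:coinv}. They do not depend on $\eta$, because $\eta$ is unique up to $G_0(\OO_S)$, which acts trivially on $W\otimes\OO_S$ and, by Lemma \ref{lemma:P}(ii), on $\PP_{x_m}/\fri_0$. For another marking $m'$, we may use $\eta\,\gamma_{mm'}\colon x_{m'}\to x$. This gives the same maps, by the definition of the gluing and by \eqref{eq:Psi}. So $\Phi_x$ and $\Psi_x$ are defined on all of $S$.

Part (i) follows from \eqref{eq:gauge}, and (ii) from the definition of $\Psi_m$. For (iii), pull back $m$ and $\eta$. For (iv), use $\gamma\eta\colon x_m\to\gamma x$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:X}]
Apply the above in cases \caseA\ and \caseX, respectively. By \S\ref{sec:glue}, the sheaf $\VV(V)$ is a module over $\FF_\LL$, which is an extension of $\TT_{\mathcal{M}}$ by $\OO_{\mathcal{M}}$. Hence it is a twisted $\mathscr{D}$-module. By Theorem \ref{thm:descent}, its pull-back is $\widehat{\VV}(V)$, with its $G$-equivariant structure and its twisted $\mathscr{D}$-module structure.

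If $V$ has central charge $c$, the function $1$ in $\FF_\LL$ acts as $c/2$. The Atiyah algebra $\frac c2\,\FF_\LL$ is by definition the push-out of $\FF_\LL$ along multiplication by $c/2$ on $\OO_{\mathcal{M}}$. So the action of $\FF_\LL$ induces an action of $\frac c2\,\FF_\LL$ in which functions act by multiplication.
\end{proof}

Any equivariant descent of $\widehat{\VV}(V)$ has the gluing data of \S\ref{sec:glue}, as one sees by restricting to standard families. In particular, $\VV(V)$ is the sheaf of \cite{T1}. The maps $\Psi_x$ give an action of $\fg$ on the pull-back of $\LL$ with $\one$ acting as $2$, which is the statement of \cite[Thm.~6]{T1} in families.

\section{Final remarks}
\label{sec:final}

\subsection{The sign of the polarization}
\label{sec:sign}
In \cite[\S2.1]{T1}, positivity is expressed as $\langle\overline v,v\rangle>0$ for nonzero $v\in Z/F$, where $v\mapsto\overline v$ identifies the conjugate of $Z/F$ with $F^\perp_+$. Condition \eqref{eq:Riemann} corresponds to normalizing this identification by $v-\overline v\in L\otimes\mathbb{R}$.

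This is the sign that occurs for Jacobians, where $L$ consists of the abelian integrals with periods in $2\pi i\,\ZZ$. For example, let $t$ be the flat coordinate on $\CC/(\ZZ+\tau\ZZ)$, and let $\zeta$ be the Weierstrass zeta function, with quasi-periods $\eta_1$ and $\eta_2$. Then $L$ has the basis $\alpha=\zeta-\eta_1t$, $\beta=\tau\zeta-\eta_2t$. Legendre's relation gives $\beta=\tau\alpha+2\pi i\,t$, in agreement with \eqref{eq:standard}.

The opposite normalization replaces $L$ with $iL$, and our proof covers it as well. One takes $\beta=\Omega q-2\pi i\,p$ in \eqref{eq:standard}. Then the quadratic part of $\omega_m$ and the vector $y$ change sign, and hence so do the last two terms of \eqref{eq:kappa}. Theorem \ref{thm:A} is unaffected, and Theorem \ref{thm:X} holds with $\Lambda^{2}\otimes\Xi^{-1}$ in place of $\Xi$.

\subsection{Comparison with automorphic sheaves}
In case \caseA, the group $G_E$ is the Siegel parabolic subgroup of $\mathrm{Sp}(E)$. A family with $F=F_0$ is the same as a symplectic frame $E\cong H_1(Y,\ZZ)\otimes\OO_S$ carrying $E_+$ to the Hodge subbundle. Thus $\VV(V)$ is the sheaf associated with the $G_E$-module $W$ and the torsor of such frames.

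In the frame $x_m$, the operator $\nabla^m$ is the symmetrized lift of the Gauss--Manin connection, since it kills $\alpha$ and $\beta$. Formula \eqref{eq:kappa} with $u=0$ shows that, in any frame, this lift corresponds to the connection on $\Lambda$ which kills $p_1\wedge\dots\wedge p_g$. The torsor of frames and the Gauss--Manin connection are algebraic. Hence so are $\VV(V)$ and the action of $\FF_\Lambda$ on it.

\subsection{The heat equation}
For the Fock module $V=\CC[q_1,q_2,\dots]$ in case \caseX, one has $c=1$ and $W=\CC[q_1,\dots,q_g]$. On the space of periods, an $\OO$-linear map $W\otimes\OO\to\OO$ is horizontal for $\nabla^m$ if and only if it sends each monomial $q^\nu$ to $(-\partial_z)^\nu f$, for a function $f$ satisfying
\[
d_\Omega f=\frac{1}{4\pi i}\sum_{j,k=1}^g\frac{\partial^2f}{\partial z_j\,\partial z_k}\,d\Omega_{jk}.
\]
This is the heat equation, and $\vartheta_m$ is a solution. So in this example, Theorem \ref{thm:X} expresses the classical fact that the heat equation is globally defined on sections of $\OO(\theta)$.

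\begin{thebibliography}{GPRJ23}

\bibitem[ADC91]{adc}
E.~Arbarello and C.~De Concini, \emph{Abelian varieties, infinite-dimensional Lie algebras, and the heat equation}, in: Complex geometry and Lie theory (Sundance, UT, 1989), Proc. Sympos. Pure Math. 53, Amer. Math. Soc., 1991, 1--31.

\bibitem[BS88]{besh}
A.~Beilinson and V.~Schechtman, \emph{Determinant bundles and Virasoro algebras}, Comm. Math. Phys. 118 (1988), 651--701.

\bibitem[BiL04]{bila}
C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Grundlehren Math. Wiss. 302, Springer, 2004.

\bibitem[BoL07]{bolo}
A.~Boer and E.~Looijenga, \emph{On the unitary nature of abelian conformal blocks}, arXiv:0711.0895.

\bibitem[FKP26]{fkp}
G.~Felder, D.~Kazhdan, and A.~Polishchuk, \emph{Projective connections on super Heisenberg coinvariants.~I}, arXiv:2605.02221.

\bibitem[FBZ04]{bzf}
E.~Frenkel and D.~Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., Math. Surveys Monogr. 88, Amer. Math. Soc., 2004.

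\bibitem[GPRJ23]{gpr}
A.~Graham, V.~Pilloni, and J.~Rodrigues Jacinto, \emph{$p$-adic interpolation of Gauss--Manin connections on nearly overconvergent modular forms and $p$-adic $L$-functions}, arXiv:2311.14438.

\bibitem[Liu19]{liu}
Z.~Liu, \emph{Nearly overconvergent Siegel modular forms}, Ann. Inst. Fourier 69 (2019), 2439--2506.

\bibitem[Mum83]{mum}
D.~Mumford, \emph{Tata lectures on theta I}, Progr. Math. 28, Birkh\"auser, 1983.

\bibitem[Tar23]{T1}
N.~Tarasca, \emph{Coinvariants of metaplectic representations on moduli of abelian varieties}, arXiv:2301.13227, revised version.

\bibitem[Tar26]{T2}
N.~Tarasca, \emph{Heisenberg vertex algebras and abelian varieties}, arXiv:2604.00103.

\bibitem[TUY89]{tuy}
A.~Tsuchiya, K.~Ueno, and Y.~Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989), 459--566.

\bibitem[Wel83]{wel}
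G.~Welters, \emph{Polarized abelian varieties and the heat equations}, Compositio Math. 49 (1983), 173--194.

\end{thebibliography}

\end{document}
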